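# LIFE-TIMES OF TRAFFIC JAMS AS THE FLUCTUATIONS AT MAXIMUM SPEED VANISH

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the Nagel–Schreckenberg freeway model with noise $p$ during acceleration and braking and noise $\varepsilon$ at maximum speed. For maximum velocity two we solve the limit in which first the ring becomes infinite and then $\varepsilon\to0$. The throughput tends to $\min\{2\rho,(1-p)(1-\rho)\}$, and the outflow from a jam tends to the maximum of this function. At every density from the maximum upwards, the stationary lifetime distribution of the jams converges to an explicit law with tail $\tau^{-3/2}$ and no cut-off. For arbitrary maximum velocity we prove a weaker power-law bound in a slowly driven platoon.

## 1 Introduction

A vehicle on a crowded freeway alternates between free driving and jams, many of which have no visible cause. The automaton of Nagel and Schreckenberg [1] produces such jams from noise in the driving. Nagel [2] measured how long they live in stationary traffic on a ring. Near the throughput maximum he found a short power-law range, which grew to about three decades when he lowered the noise at maximum speed. He also conjectured that a jam discharges at the maximum throughput, and he argued that the limit of vanishing noise is singular.

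Nagel and Paczuski [3] switched this noise off and, with a slightly different rule, induced jams one at a time in the outflow of a large jam. They measured a lifetime exponent $1.5\pm0.01$ and explained it by a random walk argument, which is exact for maximum velocity one. The random walk description of an induced jam was developed further for slow-to-start rules [5]. Linear congested branches were derived by assuming phase separation [3, 4]. A rate-equation study of condensation singled out maximum velocity two [6].

Rigorous or exact results exist for models with a single nonzero velocity [7–10] and for the deterministic rule 184 [11, 12]. A recent mean-field theory finds geometric headways in the free phase, again for velocity one [13]. To our knowledge none of these results covers the setting of [2], where drivers over-react, jams arise everywhere and interact, and the stationary state is unknown.

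We treat that setting for maximum velocity two, the smallest value to which the claims of [2] refer. The exponent $3/2$ and the random walk behind it are due to [3]. What we add is a proof that the closed noisy system organizes itself into the state where this walk is exact and unbiased, over a whole interval of densities. We assume nothing about phase separation or independence of gaps.

Section 2 recalls the model and states the results, and section 3 solves a single jam. Section 4 shows that steps of length one become rare. Sections 5 and 6 bound the throughput from below and above, and section 7 derives the lifetime distribution. Section 8 treats higher maximum velocities, section 9 comments on real traffic, and section 10 is a summary.

## 2 Recapitulation of the model and statement of the results

There are $N\ge2$ cars on a ring of $L>N$ sites, and car $n$ follows car $n-1$. Let $0<p<1$ and $0<\varepsilon<1$. In each time step all cars do the following simultaneously.

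* **Acceleration and braking:** A car with velocity $v$ and $d$ empty sites ahead computes $w=\min\{v+1,v_{max},d\}$.
* **Randomization:** The new velocity is $w-1$ with probability $\varepsilon$ if $w=v_{max}$, and with probability $p$ if $0<w<v_{max}$. Otherwise it is $w$.
* **Movement:** The car advances by its new velocity.

This is the rule of section 7 of [2], where $v_{max}=5$, $p=1/2$, and $\varepsilon$ is called $p_{fluc}$.

We also use the jam labels of [2]. A car is *slow* if $w<v_{max}$ and *fast* otherwise. Only slow cars carry labels. A slow car takes the older of the labels that it and its predecessor carried one step earlier. If neither carried one, a new jam is born. The *lifetime* of a jam is the number of steps during which its label is present.

Except in section 8 we take $v_{max}=2$. The Markov chain of gaps and velocities then has a unique stationary law, because one state can be reached from all others. Indeed, car 0 can be made to catch up with its predecessor, stop, and remain standing until all other cars have closed up behind it. By uniqueness this law is ergodic and invariant under cyclic renumbering of the cars.

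Let $u$ be the stationary mean velocity and $q=uN/L$ the throughput. Let $f(\tau)$ be the stationary probability that a newborn jam has lifetime $\tau$. Put
$$Q(\rho)=\min\{2\rho,(1-p)(1-\rho)\},\qquad \rho^*=\frac{1-p}{3-p},\qquad q^*=2\rho^*=\max Q .$$
Limits $L\to\infty$ are taken with $N/L\to\rho\in(0,1)$.

For the outflow we use an infinite road on which exactly the sites $x\le0$ initially hold standing cars. Let $J(t)$ be the number of cars on sites $x>0$ at time $t$.

**Theorem 1 (throughput).**

(a) *For every $\varepsilon$ we have $\limsup_{L\to\infty}q\le Q(\rho)$, and almost surely $\limsup_{t\to\infty}J(t)/t\le q^*$.*

(b) *For every $\eta>0$ there are $\varepsilon_0>0$ and $N_0$ such that the following holds for $\varepsilon<\varepsilon_0$. On every ring with $N>N_0$ we have $q\ge Q(N/L)-\eta$. On the infinite road, almost surely $\liminf_{t\to\infty}J(t)/t\ge q^*-\eta$.*

Outflow and maximum throughput therefore have the same limit $q^*$.

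**Theorem 2 (lifetimes).** *Let $\rho^*\le\rho<1$ and $a=p(1-p)$. Then*
$$\lim_{\varepsilon\to0}\ \limsup_{L\to\infty}\ \sum_{\tau\ge1}|f(\tau)-f_0(\tau)|=0,$$
*where $f_0$ is the probability distribution given by*
$$\sum_{\tau\ge1} f_0(\tau)x^\tau=\frac{1-(1-2a)x-\sqrt{(1-x)\,(1-(1-4a)x)}}{2ax}. \tag{1}$$
*It satisfies $f_0(\tau)\sim\tau^{-3/2}/(2\sqrt{\pi a})$.*

For $p=1/2$ this gives $\rho^*=1/5$, $q^*=2/5$, and
$$f_0(\tau)=\frac1{\tau+1}\binom{2\tau}{\tau}4^{-\tau}.$$

## 3 Shifted time and the single jam

Give each car at each time a *wait mark* with probability $p$ and a *slip mark* with probability $\varepsilon$, all independently. The first acts when $w=1$ and the second when $w=2$. There are five kinds of step:

| | blocked | wait | crawl | slip | free |
|---|---|---|---|---|---|
| $w$ | 0 | 1 | 1 | 2 | 2 |
| $v$ | 0 | 0 | 1 | 1 | 2 |

Crawls and slips are called *unit steps*. "Geometric" will always mean $P(G\ge k)=p^k$ for $k\ge0$. The mean of this law is $g=p/(1-p)$.

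Unroll the ring, so that the positions satisfy $x_{n+N}=x_n-L$, and let the stationary process run for all integer times. We refer to the step of car $n$ at real time $t$ as $(n,s)$, with shifted time $s=t-n$. Put
$$z_n(s)=x_n(s+n)+n,\qquad h_n(s)=z_{n-1}(s)-z_n(s)\ge0 .$$
The *slack* $h_n(s)$ is the part of the gap that the step leaves unused. The rules become
$$\begin{aligned} w_n(s)&=\min\{v_n(s-1)+1,\ 2,\ h_n(s-1)+v_{n-1}(s)\},\\ h_n(s)&=h_n(s-1)+v_{n-1}(s)-v_n(s).\end{aligned}\tag{2}$$
We use two consequences repeatedly.

**(F1)** If $v_n(s)=h_n(s)=0$, then $v_{n-1}(s)=0$, and hence $v_{n-1}(s+1)\le1$.

**(F2)** Take a rectangle $n_0<n\le n_1$, $s_0<s\le s_1$ with sides at most $N$. Its marks are independent of each other and of everything in the rest of the quadrant $n\le n_1$, $s\le s_1$.

For (F2), note that by (2) influence travels only towards larger $n$ and $s$. The periodic copies of the rectangle, shifted by nonzero multiples of $(N,-N)$, lie outside the quadrant.

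**The outflow for $\varepsilon=0$.** Start from the compact jam $x_n(0)=-n$, $n\ge0$, so that $z_n(0)=0$. Car $n$ is blocked until the shifted time at which its predecessor crawls. It then waits a geometric number $G_n$ of steps, crawls, and is free forever. The final slacks are therefore the independent variables $2G_n$. Successive cars are $3+2G_n$ sites apart, so the density is $1/(3+2g)=\rho^*$.

**One jam in this outflow.** Let all cars drive at velocity 2, with $h_1=0$ and $h_j=2G'_j$ for $j\ge2$, where the $G'_j$ are independent and geometric. Let car 0 slip at $s=1$, and allow no other slip.

Each disturbed car $j\ge1$ stands during an interval $[\alpha_j,\beta_j)$, crawls at $\beta_j$, and is free otherwise. This holds for car 1 with $\alpha_1=1$ and $\beta_1=1+G_1$. Suppose that it holds for car $j-1$, and put $\alpha_j=\alpha_{j-1}+G'_j$. By (2), car $j$ is never slow if $\alpha_j>\beta_{j-1}$. Otherwise it shows the same pattern, with $\beta_j=\beta_{j-1}+G_j$ and a fresh geometric $G_j$.

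In real time, cars join the jam at intervals $1+G'_j$ and leave it at intervals $1+G_j$. So in each step one car joins with probability $1-p$, and independently one leaves with probability $1-p$. The number of slow cars is a walk started at 1 that goes up or down with probability $a$ each. The lifetime is its hitting time of 0.

The generating function $F$ of this time satisfies $F=x\,[a+(1-2a)F+aF^2]$, which gives (1) and $F(1)=1$. The only singularity of $F$ in the closed unit disc is at $x=1$, where $1-F\sim\sqrt{(1-x)/a}$. This gives the stated tail of $f_0$.

## 4 Unit steps become rare

For $\varepsilon>0$ this simple picture is disturbed. Slips produce odd slacks. A car with odd slack can over-react and stop one site short of a jam, and the resulting holes wander through the jam and delay its outflow. We control these defects with a charge that only slips can create.

Define
$$c_n(s)=\begin{cases}1&\text{if } h_n(s)\text{ is odd},\\ 2&\text{if } h_n(s)\text{ is even and positive, and } v_n(s)=0,\\ 0&\text{otherwise.}\end{cases}$$
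Let $U_n(s)$ be 1 for a unit step and 0 otherwise.

**Lemma 1.** *If $(n,s)$ is not a slip, then*
$$c_n(s)+U_n(s)\le c_n(s-1)+U_{n-1}(s).\tag{3}$$

*Proof.* By (2) the two sides have the same parity, and the left side is at most 2. It suffices to show that the left side vanishes when the right side does.

In that case $h_n(s-1)$ and $v_{n-1}(s)$ are even. If $v_n(s-1)\ge1$, then $w_n(s)\in\{0,2\}$. If $v_n(s-1)=0$, then $h_n(s-1)=0$, so (F1) forces $v_{n-1}(s)=0$ and $w_n(s)=0$. The step is therefore either blocked, leaving slack 0, or free, leaving even slack. Either way the left side is 0. ∎

A *box* consists of $\ell$ consecutive cars and an interval $I$ of $\ell$ shifted times. Given $\delta>0$, call it *good* if it contains no slip and each of its cars makes at most $\delta\ell$ unit steps in $I$. The *doubled box* also includes the $\ell$ cars ahead.

**Lemma 2.** *For all $\delta,\beta\in(0,1)$ there are $\ell$ and $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and $N>2\ell$, a box is bad with probability at most $\beta$. This also holds conditionally on the history up to any real time preceding the doubled box.*

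*Proof.* Fix an integer $r\ge10/\delta$, let $\ell\ge4/\delta$ be a multiple of $r$, and cut $I$ into blocks of length $r$. Let $A_n$ count the unit steps of car $n$ in $I$.

If $A_{n-1}\ge5\ell/r$, then at least $\ell/r^2$ blocks contain five or more unit steps of car $n-1$. In this case say that car $n$ *fails* if none of these blocks carries its wait mark at all $r$ times. By (F2), the probability that the doubled box contains a slip mark or a failing car is at most
$$2\ell^2\varepsilon+2\ell\,(1-p^r)^{\ell/r^2},$$
whatever the earlier history. Choose $\ell$ and then $\varepsilon_0$ to make this at most $\beta$.

Suppose that there is no slip mark and no failure. Summing (3) over $I$ gives $A_n\le A_{n-1}+2$. If $A_{n-1}\ge5\ell/r$, there is a block in which car $n-1$ makes at least five unit steps and car $n$ makes none. Since $c_n\le2$, the two sides of (3) summed over that block differ by at least 3. In this case, therefore, $A_n\le A_{n-1}-1$.

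As $A_n\le\ell$ always, the count falls below $5\ell/r$ within the first $\ell$ cars of the doubled box. Afterwards it never exceeds $5\ell/r+2\le\delta\ell$. ∎

In particular $P(v=1)\le\delta+\beta$ in the stationary state, so
$$\lim_{\varepsilon\to0}\limsup_{L\to\infty}P(v=1)=0.\tag{4}$$

## 5 A lower bound on the throughput

We trace the delay of a car back through its causes, much as one follows a longest path in a series of queues [14].

Take a unit step $(n,s)$. Let $G\ge0$ be the number of waits immediately before it, and put $\sigma=s-G$. For a slip, $G=0$. We assign a *parent* to the step as follows.

* **Relay.** Suppose that the step is a crawl and $h_n(\sigma-1)=0$. Then $w_n(\sigma)=1$ implies $v_{n-1}(\sigma)\ge1$. The value 2 is excluded by (2) if $v_n(\sigma-1)\ge1$, and by (F1) otherwise. So $(n-1,\sigma)$ is a unit step, and it is the parent.
* **Hop.** In all other cases the parent is the previous unit step of car $n$. Here $v_n(\sigma-1)\ge1$. This is clear for a slip. For a crawl, the step at $\sigma-1$ is not a wait, and it is not blocked because it leaves positive slack. A free step cannot follow velocity 0, so only free steps, say $b$ of them, lie between the parent and $\sigma$.

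From parent to child, $(n,s,z)$ changes by $(1,G,0)$ in a relay and by $(0,\,b+G+1,\,2b+1)$ in a hop.

A *chain* is a sequence of unit steps, each the parent of the next. Its duration in real time is $\Delta t=\Delta n+\Delta s$. If it contains $k$ hops and $W$ waits in total, then
$$\Delta z\ge0,\qquad 2\Delta s-\Delta z=2W+k.\tag{5}$$

**Lemma 3.** *For every $\eta>0$ there are $\varepsilon_0>0$ and $N_0$ such that the following holds almost surely for $\varepsilon<\varepsilon_0$ and $N>N_0$. For each starting point, all sufficiently long chains from that point satisfy*
$$2\Delta s-\Delta z\le2g\,\Delta n+\eta\,\Delta t.\tag{6}$$

*Proof.* We first bound the number of hops. Let $\delta$ be small, choose $\beta$ with $4\beta^{\delta/3}\le1/2$, and tile the $(n,s)$ plane by the boxes of Lemma 2.

Consider a good box. For a chain point in it, let $\nu$ count the unit steps of that car from this one to the end of $I$, so that $1\le\nu\le\delta\ell$. A hop within the box lowers $\nu$ by one. A relay within the box does not raise it: we have $c_n(\sigma-1)=0$, and we sum (3) from $\sigma$ to the end of $I$. Including the link that enters the box, at most $\delta\ell$ hops therefore end in a good box. At most $\ell$ hops end in a bad one.

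The chain points lie in a directed path of $D=\lfloor\Delta t/\ell\rfloor+3$ adjacent boxes. A doubled box spans fewer than $3\ell$ real times, and each step of the path shifts this span by $\ell$. Among any $M$ boxes of the path, at least $M/3$ thus have disjoint spans. By Lemma 2, all $M$ are bad with probability at most $\beta^{M/3}$.

There are at most $2^D$ paths from the starting box, each with $2^D$ subsets. The probability that some path contains $\delta D$ or more bad boxes is at most $4^D\beta^{\delta D/3}\le2^{-D}$. By the Borel–Cantelli lemma, all long chains satisfy
$$k\le2\delta\ell D\le3\delta\,\Delta t .$$

Next we bound the number of waits. Encode a chain by a word, writing R for a relay, and $\mathrm F^b\mathrm C$ or $\mathrm F^b\mathrm S$ for a hop that ends in a crawl or a slip. The word has length at most $\Delta t$ and at most $3k+1$ runs of equal letters. For large $\Delta t$, the number of such words with $k\le3\delta\Delta t$ is at most
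$$\sum_{i\le9\delta\Delta t+1}\binom{\Delta t}{i}4^i\le e^{\kappa(\delta)\Delta t},$$
where $\kappa(\delta)\to0$ as $\delta\to0$.

Given the starting point and a word, the marks determine at most one candidate chain. At each R or C, the number of waits must equal the number of consecutive wait marks from the point reached. Real time increases along the candidate, so no mark is read twice. These numbers are therefore independent geometric variables, and there are at most $\Delta n+k\le\Delta t$ of them.

By the Chernoff bound, their sum exceeds $g(\Delta n+k)+\eta\Delta t/4$ with probability at most $e^{-c\Delta t}$, where $c>0$ depends only on $\eta$ and $p$. Choose $\delta$ so that $\kappa(\delta)<c$ and $3\delta(2g+1)\le\eta/2$. A union bound over the words and the Borel–Cantelli lemma give, for all long chains,
$$2W+k\le2g\Delta n+(2g+1)k+\tfrac12\eta\Delta t\le2g\Delta n+\eta\Delta t .$$
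With (5) this is (6). ∎

**Proof of Theorem 1(b).** The stationary mean slack is $m=L/N-1-u$. Define the *excess slack*
$$\xi=m-gu,\qquad\text{so that}\qquad \frac{\xi}{1+g}=(1-p)\Big(\frac LN-1\Big)-u.\tag{7}$$
If $\xi\le0$, then $q\ge Q(N/L)$ and there is nothing to prove on the ring. Assume $\xi>0$.

By ergodicity every car makes infinitely many unit steps in both time directions, and $u>0$. Follow parents from a unit step at a late real time until the real time is at most 0. Up to periodicity, the resulting chain starts at one of finitely many points, because a parent is never earlier than the previous unit step of the child's car. So Lemma 3 applies.

The ergodic theorem gives $x_n(t)=ut-nL/N+o(t)$ uniformly in $n$. Hence $\Delta z=u\Delta s-m\Delta n+o(\Delta t)$. With $X=\Delta s-g\Delta n$, the inequalities in (5) and (6) become
$$uX-\xi\Delta n\ge-o(\Delta t),\qquad(2-u)X+\xi\Delta n\le\eta\Delta t+o(\Delta t).$$
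The first gives $X\ge-o(\Delta t)$. Since $\Delta t=X+(1+g)\Delta n$, the second then gives
$$\min\{2-u,\ \xi/(1+g)\}\le\eta .$$
Multiplying by $N/L$ and using (7), we obtain $Q(N/L)-q\le\eta$.

On the infinite road Lemmas 2 and 3 hold with the same proofs. If a doubled box reaches the leading car 0, we start the recursion of Lemma 2 there, using $A_0\le1$ in the absence of slips. All chains lead back to the single crawl of car 0.

Car $n$ enters $x>0$ at the first $s$ with $z_n(s)\ge n+1$. Call the corresponding real time $t_n=n+s$. The car moves in this step, so $2s-z_n(s)$ has not changed since its last unit step. Therefore (6) gives $2s-n\le2gn+\eta t_n+O(1)$, that is,
$$(2-\eta)\,t_n\le(3+2g)\,n+O(1).$$
Since $q^*=2/(3+2g)$, it follows that $\liminf J(t)/t\ge q^*-\eta$. ∎

## 6 Self-organization of maximum throughput

The opposite bound rests on a property of two cars. Let $T_n(z)$ be the first $s$ with $z_n(s)\ge z$. Call $\lambda(z)=T_n(z)-T_{n-1}(z)\ge0$ the *lateness* of car $n$ at $z$.

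**Lemma 4.** *Fix an unbounded trajectory of car $n-1$, the state of car $n$ at a time $s_0$, and a position $z>z_n(s_0)$. Let $S$ be the event that car $n$ is slow at some time in $(s_0,T_n(z)]$. Then $P(\lambda(z)\ge k)\ge p^kP(S)$ for all $k\ge0$.*

*Proof.* A slow step is either a crawl or leaves the car standing, and a standing car can resume only by a crawl. So on $S$ the car crawls at least once up to time $T_n(z)$, and all steps after the last such crawl have $w=2$.

Insert one more wait directly before that crawl. The crawl remains possible. Each later step is made one time unit later, from the same position, with the same previous velocity and with a gap at least as large. It therefore still has $w=2$.

This map on trajectories is one-to-one, raises $\lambda$ by one, and multiplies the probability by exactly $p$. Hence $P(S,\lambda=j+1)\ge p\,P(S,\lambda=j)$. Iterate $k$ times and sum over $j\ge0$. ∎

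**Proof of Theorem 1(a).** On the infinite road $S$ is certain, since every car starts from rest. Given the trajectories of all cars ahead, each lateness is thus stochastically at least geometric. So $T_n(n+1)$ is stochastically at least $(n+1)/2$ plus a sum of $n$ independent geometric variables. The Chernoff bound and the Borel–Cantelli lemma give $\liminf t_n/n\ge3/2+g=1/q^*$, which is the claim for $J$.

On the ring, let $S_K$ be the event that car $n$ is slow at some time in $(-K,0)$. We first show that for fixed $\varepsilon$,
$$\lim_{K\to\infty}\limsup_{L\to\infty}P(S_K^c)=0.\tag{8}$$
Suppose that the gap of car $n$ is at most $H$. With probability $\theta=(\varepsilon(1-\varepsilon))^H$, its predecessor has slip marks in all of the next $H$ real time steps and car $n$ has none. The gap then shrinks in each step in which car $n$ is fast, so the car is slow in one of these steps.

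Cut $(-K,0)$ into $b=\lfloor(K-1)/H\rfloor$ blocks of length $H$. The mean gap is less than $L/N$. By Markov's inequality, the probability that more than half of the blocks begin with a gap above $H$ is at most $2L/(NH)$. Hence
$$P(S_K^c)\le\frac{2L}{NH}+(1-\theta)^{b/2}.$$
Letting $L$, $K$ and $H$ tend to infinity in this order gives (8).

The slack $h_n(s)$ counts the positions $z$ with $T_{n-1}(z)\le s<T_n(z)$. Let $Z$ be the set of the $v_{n-1}(0)$ positions with $T_{n-1}(z)=0$. Stationarity gives Little's formula $m=E\sum_{z\in Z}\lambda(z)$, and $E|Z|=u$.

Let $\mathcal G$ be generated by the quadrant $n'\le n$, $s\le K$, without the steps of car $n$ at times in $(-K,K]$. Since $g=\sum_{k\ge1}p^k$,
$$\xi=E\sum_{z\in Z}\sum_{k\ge1}\big[P(\lambda(z)\ge k\mid\mathcal G)-p^k\big].$$
For $N\ge2K$, (F2) allows us to apply Lemma 4 conditionally on $\mathcal G$, with $s_0=-K$. We continue the predecessor's trajectory arbitrarily after time $K$, which does not affect the events $\lambda\ge k$ with $k\le K$. As $S_K\subset S$, each bracket with $k\le K$ is at least $-p^kP(S_K^c\mid\mathcal G)$. Each remaining bracket is at least $-p^k$.

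The negative parts of the brackets thus contribute at most $\gamma=2g\,(P(S_K^c)+p^K)$. Consequently
$$E\sum_{z\in Z}\sum_{k\ge1}\big|P(\lambda(z)\ge k\mid\mathcal G)-p^k\big|\le\xi+2\gamma.\tag{9}$$
By (8), $\gamma$ vanishes as $L\to\infty$ and then $K\to\infty$. So $\liminf_{L\to\infty}\xi\ge0$. By (7) this says $\limsup q\le(1-p)(1-\rho)$. The bound $2\rho$ is trivial. ∎

## 7 Lifetimes in the closed system

Fix $\rho\in[\rho^*,1)$. In this section an arrow denotes the limit $L\to\infty$ followed by $\varepsilon\to0$, in the sense of Theorem 2. Theorem 1 and (7) give
$$u\to u_0=(1-p)(1-\rho)/\rho>0,\qquad\xi\to0 .$$
The bound of Lemma 4 therefore becomes an equality, and (9) determines the law of the free traffic.

**Lemma 5.** *In any fixed rectangle, with probability tending to one, the velocities are either all 2 or all 0. Moreover, for all $M$ and $k_1,\dots,k_M\ge0$,*
$$P\big(v_0(0)=\dots=v_M(0)=2,\ h_j(0)=2k_j\text{ for }1\le j\le M\big)\to\frac{u_0}2\prod_{j=1}^M(1-p)p^{k_j}.$$

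*Proof.* By (4), $P(v=1)\to0$, and so $P(w=1)\le P(v=1)/(1-p)\to0$. Invariance under shifts of $s$ and of $n$ gives
$$P(v_n(s)\ne0,\,v_n(s+1)=0)=P(v_n(s)=0,\,v_n(s+1)\ne0)\le P(v=1),$$
$$P(v_{n-1}(s)=0,\,v_n(s)\ne0)=P(v_{n-1}(s)\ne0,\,v_n(s)=0)\le P(w=1).$$
So neighboring velocities agree with probability tending to one. This proves the first statement, and also $P(v=2)\to u_0/2$.

Let $B\subset\{v_{n-1}(0)=2\}$ be an event determined by the velocities and slacks of cars $0,\dots,n-1$ at time 0. On $B$ we have $Z=\{z-1,z\}$, where $z=z_{n-1}(0)$.

Fix $k\ge1$. On $B$, apart from an event of vanishing probability, car $n$ has velocity 2 at times $0,\dots,k$. In that case
$$\lambda(z-1)\ge k\iff h_n(0)\ge2k,\qquad\lambda(z)\ge k\iff h_n(0)\ge2k-1 .$$
Since $B\in\mathcal G$, we may apply (9), letting $L\to\infty$, $K\to\infty$ and $\varepsilon\to0$ in this order. We obtain
$$P(B,\,h_n(0)\ge2k)-p^kP(B)\to0,\qquad P(B,\,h_n(0)\ge2k-1)-p^kP(B)\to0 .$$
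In the limit, $h_n(0)$ on $B$ is thus twice a geometric variable. Induction on $n$ gives the formula. ∎

The limiting probabilities sum to $u_0/2$, so no mass is lost. The free part of the closed system has locally the law of the outflow of section 3.

**Proof of Theorem 2.** A jam is born at $(1,1)$ exactly when $w_1(1)\le1$ and $w_1(0)=w_0(1)=2$. By (2), this happens exactly when $(0,1)$ carries a slip mark and the event
$$C=\{w_1(0)=w_0(1)=2,\ h_1(0)=0\}$$
occurs.

Fix $\tau$, put $M=\tau+1$, and consider the rectangle $0\le n\le M$, $1\le s\le M$. Its evolution is determined by its marks and its boundary data. These data are the velocities of car $-1$ at times $1,\dots,M$ and the values of $w,v,h$ for cars $0,\dots,M$ at time 0.

The event $C$ depends only on the boundary data. By (F2), conditioning on the birth therefore conditions these data on $C$, fixes one slip mark, and leaves all other marks of the rectangle independent.

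By Lemma 5, $P(C)\to(1-p)u_0/2>0$. Given $C$, all boundary velocities equal 2 with probability tending to one, and the slacks $h_2(0),\dots,h_M(0)$ converge in total variation to independent doubled geometric variables. A second slip mark occurs in the rectangle with probability at most $M(M+1)\varepsilon$. Given the birth, the evolution of cars $1,\dots,M$ in the rectangle thus converges in law to the single jam of section 3.

A label passes only from $(n,s)$ to $(n+1,s)$ or $(n,s+1)$. The rectangle therefore contains every point that the new label can reach in $\tau$ further steps. When the boundary is fast, no older label can enter. Hence $f(\tau)\to f_0(\tau)$. Since $f_0$ has total mass one, the convergence also holds in total variation. ∎

## 8 Higher maximum velocities

For $v_{max}=V\ge3$ we have no substitute for Lemma 1, and we do not obtain the exponent. We can still exclude an exponential cut-off under slow driving, for every $V$ and so also for the parameters of [2]. The argument is a conservation law of the kind familiar from sandpiles [15].

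A leader is followed by $N$ cars with $\varepsilon=0$. Initially all velocities and gaps equal $V$. In each *round* the leader makes one step of length $V-1$. We then wait until all cars again have velocity $V$ and gap at least $V$. This takes an almost surely finite time, because a car behind a predecessor at full speed accelerates unhindered.

**Theorem 3.** *For $V\ge2$ and $0<p<1$ there is a constant $c>0$, depending only on $V$ and $p$, such that for all $1\le n\le N$,*
$$\liminf_{K\to\infty}\frac1K\sum_{k=1}^KP(\text{round $k$ produces a jam of lifetime at least }n)\ge\frac cn .$$
*The expected distance lost by car $n$, averaged over the first $K$ rounds, tends to 1.*

*Proof.* Let $Y_j$ be the accumulated sum of $V-v$ for car $j$. In shifted time, $h_j=Y_j-Y_{j-1}$. Every slow step raises $Y_j$, so we may index the randomization marks of car $j$ by the current value of $Y_j$.

Let $y$ be the value of $Y_{j-1}$ at the end of round $k$. It is independent of these marks. Let $y'\ge y+V$ be the smallest integer such that none of the marks at $y',\dots,y'+V+V^2$ prescribes a slowdown. The mean of $y'-y$ is finite and depends only on $V$ and $p$.

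The quantity $Y_j$ cannot pass $y'$ without visiting $[y',y'+V)$. From then until the end of round $k$, the slack of car $j$ is at least $V$. The car accelerates to $V$, losing less than $V^2$ more, and stays there. So $Y_j\le y'+V+V^2$ at the end of the round. Hence $Eh_j\le C_0$ at the end of every round, for an integer $C_0=C_0(V,p)$.

After round $k$ we have $Y_n=k+H_k$, where $H_k=h_1+\dots+h_n\ge0$ and $EH_k\le C_0n$. This proves the second statement.

With probability at least $1/2$ we have $H_k<2C_0n$. In that case $Y_n$ must increase within the next $2C_0n$ rounds, so car $n$ is slow in one of them. The only label of a round is born at car 1, and it moves back by at most one car per step. Its lifetime in that round is therefore at least $n$. This proves the first statement with $c=1/(4C_0)$. ∎

## 9 Possible consequences for real traffic

A model with one lane and two nonzero speeds permits only qualitative conclusions. Within it, steadier driving at full speed cannot raise the capacity of a long road above $q^*$, which is fixed by the noise in accelerating and braking. For $p=1/2$ this capacity is $2/5$, whereas a prepared state with $\varepsilon=0$ carries $2/3$. The singularity argued for in [2] thus has an exact size here.

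Steadier driving also makes jams rare, since they are born at a rate of at most $\varepsilon$ per car and step. But by Theorem 2 and Fatou's lemma, their mean lifetime diverges as $\varepsilon\to0$ at every density $\rho\ge\rho^*$.

## 10 Summary

For maximum velocity two we have solved the limit of vanishing fluctuations at maximum speed, keeping the over-reaction, the closed geometry and the jam labels of [2]. The fundamental diagram becomes a triangle whose apex is the outflow from a jam. At all densities from $\rho^*$ upwards, the free traffic takes on the law of this outflow. The lifetime distribution converges to (1), so the scaling range becomes arbitrarily long and its exponent is exactly $3/2$.

For higher maximum velocities we have proved only the lower bound of Theorem 3. We have also not determined the lifetimes below $\rho^*$, or the position of the cut-off at positive $\varepsilon$, which [3] predicts to be of order $\varepsilon^{-2/3}$.
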